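\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Rform}{\mathcal R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\e}{\mathbf e}
\newcommand{\one}{\mathbf 1}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fb}{\mathfrak b}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cY}{\mathcal Y}
\newcommand{\gEM}{\gamma_{\mathrm{EM}}}

\title[Prime $L_2$-norms of matrices]{Prime $L_2$-norms of $2\times2$ matrices for almost all determinants}
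\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Rform(\gamma)$ be the sum of the squares of the entries of an integer $2\times 2$ matrix $\gamma$. Assuming that the primes have a level of distribution close to $1$, J.~B.~Friedlander and H.~Iwaniec (2009) showed that $\Rform(\gamma)$ is a prime up to $x$ for $\asymp x/\log x$ matrices of determinant $1$. We prove such bounds unconditionally for almost all determinants in any subinterval of $[1,x/8]$ which is long compared with $(\log x)^3$. If the interval is long compared with $(\log x)^{3/2}$, then almost every determinant in it produces $\gg x/(\log x)^2$ distinct primes. We also show that almost every prime $p$ equals $\Rform(\gamma)$ for some $\gamma$ with $1\le\det\gamma\le(\log p)^{3/2+o(1)}$. The proof rests on a vector sieve and on a correlation estimate for four half-dimensional sieve weights whose combined level exceeds $x$.
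\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation and set-up}
For an integer $h\ge1$, let $\Gamma_h$ be the set of integer matrices
\[
\gamma=\begin{pmatrix}a_1&a_2\\a_3&a_4\end{pmatrix}
\]
of determinant $h$, and write $\Rform(\gamma)=a_1^2+a_2^2+a_3^2+a_4^2$. We count the prime values of $\Rform$ with and without multiplicity:
\begin{align*}
\pi_h(x)&=\#\{\gamma\in\Gamma_h:~\Rform(\gamma)\le x,\ \Rform(\gamma)\text{ prime}\},\\
\varpi_h(x)&=\#\{p\le x:~p\in\Rform(\Gamma_h)\}.
\end{align*}
We have $\Rform(\gamma)\pm2h=(a_1\pm a_4)^2+(a_2\mp a_3)^2$. Hence, for odd $n$,
\begin{equation}\label{eq:fibre}
\#\{\gamma\in\Gamma_h:~\Rform(\gamma)=n\}=\tfrac12r_2(n+2h)r_2(n-2h),
\end{equation}
where $r_2$ counts representations as a sum of two squares. So we are looking for primes which lie midway between two sums of two squares at a prescribed distance.

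The hyperbolic prime number theorem of Friedlander and Iwaniec~\cite[Theorem~2]{FI09} states that $\pi_1(x)\asymp x/\log x$ if the primes have a level of distribution sufficiently close to $1$. Unconditionally, no $h\ge 1$ is known for which $\pi_h(x)$ is unbounded. Recent work keeps $h=1$ and relaxes primality. Shparlinski and Xiao~\cite{SX} and Sedunova~\cite{Sed} count squarefree values, and find values with at most $9$ and $7$ prime factors, respectively.

Here we keep the primes and let $h$ vary over a very short interval. For correlations of two arithmetic functions, averaging over a power of $\log x$ shifts is known to suffice in many cases~\cite{LT,MRT19}, and there is recent progress for a single shift~\cite{JLL,Wal}. Correlations of three functions along a progression are harder, as they normally require local Fourier uniformity. For divisor functions, Matom\"aki, Radziwi\l\l, Shao, Tao and Ter\"av\"ainen~\cite{MRSTT} obtain asymptotic formulas for almost all shifts up to $x^\varepsilon$. Wang~\cite{Wang} proves local Fourier uniformity of these functions in intervals of length $\exp((\log x)^{1/2+o(1)})$; see also~\cite{Pil}. As far as we know, no lower bound for $\pi_h(x)$ or $\varpi_h(x)$ of the expected size has been proved in a polylogarithmic range of $h$.

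\subsection{Main results}

\begin{thm}\label{thm:primes}
There is an absolute constant $c_1>0$ such that for every $\varepsilon>0$ there is $C_\varepsilon$ with the following property. If $x\ge C_\varepsilon$ and $\cI\subseteq[1,x/8]$ consists of $H\ge C_\varepsilon(\log x)^{3/2}$ consecutive integers, then
\[
\varpi_h(x)\ge c_1\frac{x}{(\log x)^2}
\]
for all but at most $\varepsilon H$ integers $h\in\cI$.
\end{thm}

By~\eqref{eq:upper} below, this is the true order of magnitude for typical $h$. In slightly longer intervals we recover the bounds of Friedlander and Iwaniec.

\begin{thm}\label{thm:matrices}
For every $\varepsilon>0$ there is $C_\varepsilon$ with the following property. If $x\ge C_\varepsilon$ and $\cI\subseteq[1,x/8]$ consists of $H\ge C_\varepsilon(\log x)^{3}$ consecutive integers, then
\[
C_\varepsilon^{-1}\frac{x}{\log x}\le\pi_h(x)\le C_\varepsilon\frac{x}{\log x}
\]
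for all but at most $\varepsilon H$ integers $h\in\cI$.
\end{thm}

By Fermat's two squares theorem, an odd prime equals $\Rform(\gamma)$ for a singular $\gamma$ exactly when it is $1$ modulo $4$. Our last result is a version of Lagrange's theorem in which $\gamma$ is nearly singular. It covers both residue classes.

\begin{thm}\label{thm:almost-all}
For every $\varepsilon>0$ there is $C_\varepsilon$ such that, for $x\ge C_\varepsilon$, all but at most $\varepsilon x/\log x$ primes $p\le x$ can be written as
\[
p=a_1^2+a_2^2+a_3^2+a_4^2,\qquad 1\le a_1a_4-a_2a_3\le C_\varepsilon(\log p)^{3/2}.
\]
On the other hand, only $o(x/\log x)$ primes $p\le x$ have such a representation with a positive determinant of size $o(\log x)$.
\end{thm}

We stress that we do not obtain an asymptotic formula, and that the problem for a single determinant, in particular for $h=1$, remains open.

\subsection{General notation and conventions}
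Implied constants in $O$, $\ll$ and $\asymp$ are absolute, unless a dependence is shown by a subscript or concerns a parameter called fixed. The letters $p$ and $\ell$ denote primes. We write $\e(t)=\exp(2\pi it)$, and $\|t\|$ is the distance from $t$ to $\Z$. The mean value over a finite set $\cJ$ is denoted by $\E_{n\in\cJ}$. In a fraction $\overline m/r$, the numerator is the inverse of $m$ modulo $r$. The functions $\tau$, $\varphi$ and $\omega$ have their usual meaning, $\chi_4$ is the non-principal character modulo $4$, and $\gEM$ is Euler's constant. Finally,
\[
\Pi(u,v)=\prod_{\substack{u<p\le v\\ p\equiv3\bmod4}}\left(1-\frac1p\right).
\]

\subsection{Outline of the approach}
Let $F$ be a weight of mean $1$ on the sums of two squares. The half-dimensional sieve of level $x^{\theta}$ gives a divisor sum $W$ of mean $1$ with $F\le\vartheta W$, where $\vartheta$ is close to $\theta^{-1/2}$. As in the vector sieve of Br\"udern and Fouvry~\cite{BF}, we expand $(\vartheta W-F)(u)(\vartheta W-F)(v)\ge0$ to get
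\begin{equation}\label{eq:vector}
F(u)F(v)\ge\vartheta F(u)W(v)+\vartheta W(u)F(v)-\vartheta^2W(u)W(v).
\end{equation}
We take $u=p+2h$ and $v=p-2h$. The right hand side should have mean $\vartheta(2-\vartheta)$, which is positive precisely when $\theta>1/4$.

Every term on the right contains a factor $W$. Two applications of the Cauchy--Schwarz inequality remove the prime and the other factor, in the manner of the generalised von Neumann theorem of Green and Tao~\cite{GT}, from whom we also borrow the device of fixing residues modulo small primes. In this way no local Fourier uniformity of $F$ is needed. We are left with a correlation of four copies of $W$, which is elementary precisely when $\theta<1/4$.

The two ranges just fail to meet. In Section~\ref{sec:corr} we close the gap, using the fact that the moduli of the sieve of level $D$ have no prime factor above $D^{1/2}$. The binary problem that remains is treated in Section~\ref{sec:short}, along the lines of Matom\"aki, Radziwi\l\l\ and Tao~\cite{MRT15}.

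\section{Background on sieves and multiplicative functions}

\subsection{Sieves}
We use the fundamental lemma in the following form; see~\cite[Theorem~18.11]{Kou}.

\begin{lem}\label{lem:fund}
For $p\le z$, let $\Omega_p$ be a union of $\omega_p\le\min\{8,p/2\}$ residue classes modulo $p$. Let $(a_n)$ be a finite non-negative sequence, let $X>0$, and for squarefree $e$ with no prime factor above $z$ define $R_e$ by
\[
\sum_{n\in\Omega_p\text{ for all }p\mid e}a_n=X\prod_{p\mid e}\frac{\omega_p}{p}+R_e.
\]
Then, for $s\ge1$,
\[
\sum_{n\notin\Omega_p\text{ for all }p\le z}a_n=\left(1+O(s^{-s/2})\right)X\prod_{p\le z}\left(1-\frac{\omega_p}p\right)+O\Bigl(\sum_{e\le z^s}|R_e|\Bigr).
\]
\end{lem}

Next is the half-dimensional upper bound sieve of Iwaniec~\cite{Iw}; see also~\cite[Chapters~11 and~14]{FI10}. The constant in it is the value at $s=2$ of the sieve function $2(e^{\gEM}/\pi s)^{1/2}$.

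\begin{lem}\label{lem:half}
Let $2\le z\le D^{1/2}$. There are $\lambda_d\in\{0,\pm1\}$, supported on squarefree $d\le D$ composed of primes $p\equiv3\bmod4$ from $(z,D^{1/2}]$, such that $\lambda_1=1$, $\sum_{d\mid n}\lambda_d\ge0$ for all $n$, and, as $D\to\infty$,
\[
\Pi(z,D^{1/2})\le\sum_d\frac{\lambda_d}d\le\left(\sqrt{2e^{\gEM}/\pi}+o(1)\right)\Pi(z,D^{1/2}).
\]
\end{lem}

\subsection{Multiplicative functions}
The next bound is the linear case of a result of Henriot~\cite[Corollary~2]{Hen}.

\begin{lem}\label{lem:Hen}
Fix $A$ and $k$. Let $g_1,\ldots,g_k$ be multiplicative with $0\le g_i\le\tau^A$. Let $u_in+v_i$, $1\le i\le k$, be pairwise non-proportional and positive for $n\ge1$, with $\gcd(u_i,v_i)=1$, $1\le u_i\le X^2$ and $|v_i|\le X^2$. Put $\Delta=\prod_iu_i\prod_{i<j}(u_iv_j-u_jv_i)$. Then, for large $X$,
\[
\sum_{n\le X}\prod_{i=1}^kg_i(u_in+v_i)\ll X\prod_{p\mid\Delta}\left(1+\frac1p\right)^{O(1)}\prod_{i=1}^k\prod_{p\le X}\left(1+\frac{g_i(p)-1}p\right).
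\]
\end{lem}

We also need a special case of Mangerel's extension~\cite[Corollary~1.8]{Man} of the theorem of Matom\"aki and Radziwi\l\l~\cite{MR}.

\begin{lem}\label{lem:Man}
Fix $p_0$. Let $g$ be multiplicative, with $|g|\le\tau$ and with $|g(p)|\ge1$ whenever $p>p_0$ and $p\equiv1\bmod4$. Suppose that
\[
Y=Y_0\prod_{p\le X}\left(1+\frac{(|g(p)|-1)^2}{p}\right)\le \frac X{10}.
\]
There is $t\in[-X,X]$, with $t=0$ if $g\ge0$, such that the root mean square over $y\in[X/2,X]$ of
\[
\frac1Y\sum_{y-Y<n\le y}g(n)-\frac1Y\int_{y-Y}^yu^{it}\,du\cdot\frac2X\sum_{X/2<n\le X}g(n)n^{-it}
\]
is $o\bigl(\prod_{p\le X}(1+(|g(p)|-1)/p)\bigr)$ as $Y_0\to\infty$, uniformly in $g$ and $X$.
\end{lem}

\section{Construction of the weights}

\subsection{Parameters}
Let $\kappa\in\{1,2\}$; the value $\kappa=2$ is used only for Theorem~\ref{thm:matrices}. Let $K$ be a sufficiently large integer, let $C$ be sufficiently large in terms of $K$, and let $x$ be sufficiently large in terms of both. From now on, $o(1)$ refers to $x\to\infty$ for given $K$ and $C$. Implied constants depend on $K$ only where this is shown, and never on $C$. Put
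\begin{gather*}
\delta=2^{-30},\qquad M=e^K,\qquad w=M^{100},\qquad Q=108\prod_{3<p\le w}p,\\
z=x^{1/K},\qquad D=x^{1/4+\delta},\qquad L=\bigl\lceil C(\log x)^{3\kappa/2}\bigr\rceil.
\end{gather*}

We call $n$ \emph{admissible} if $n\equiv1\bmod4$, the exponent of $3$ in $n$ is $0$ or $2$, and $n$ has no prime factor $p\equiv3\bmod4$ with $3<p\le w$. This depends only on $n$ modulo $Q$. The density of the admissible integers is
\[
\rho=\tfrac5{27}\Pi(3,w)\asymp K^{-1/2}.
\]

\subsection{A weight on sums of two squares}
Define a multiplicative function $f$ as follows. For $j\ge1$, let $f(2^j)=0$. Let $f(9)=1$ and $f(3^j)=0$ for $j\ne2$. For $p>3$, let
\[
f(p^j)=\begin{cases}0,&p\equiv3\bmod4,\\ \kappa,&p\equiv1\bmod4,\ w<p\le z,\\ 1,&\text{otherwise}.\end{cases}
\]
Then $0\le f\le r_2/4$. We set
\[
\fm=\frac2x\sum_{x/2<n\le x}f(n),\qquad F=\frac{\rho}{\fm}f,\qquad V=\prod_{w<p\le z}\left(1+\frac{f(p)-1}p\right).
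\]

\begin{lem}\label{lem:mean}
We have
\[
\fm\ge\left(2+O(1/K)\right)\sqrt{e^{\gEM}/\pi}\,\rho V\Pi(z,x).
\]
Moreover, $\fm\asymp\prod_{p\le x}(1+(f(p)-1)/p)$, and $\sum_{n\le X}f(n)\ll\fm X$ for $x^{1/3}\le X\le2x$.
\end{lem}

\begin{proof}
Let $f_1$ be the function $f$ for $\kappa=1$; it depends on no parameter. By Wirsing's theorem~\cite{Wir} and Mertens' formula,
\[
\sum_{n\le X}f_1(n)\sim X\sqrt{\frac{e^{\gEM}}\pi}\prod_{p\le X}\left(1-\frac1p\right)\sum_{j\ge0}\frac{f_1(p^j)}{p^j}=\frac{10}{27}\sqrt{\frac{e^{\gEM}}\pi}\,\Pi(3,X)X.
\]
This gives the lower bound for $\kappa=1$. For $\kappa=2$ we have $f=f_1*b$, where $b$ is the characteristic function of the squarefree products of primes $p\equiv1\bmod4$ from $(w,z]$. Since $\Pi(3,x/d)\ge\Pi(3,x)$,
\[
\fm\ge(1+o(1))\frac{10}{27}\sqrt{\frac{e^{\gEM}}\pi}\,\Pi(3,x)\sum_{d\le x^{1/2}}\frac{b(d)}d.
\]
The last sum can be completed, because
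\[
\sum_{d>x^{1/2}}\frac{b(d)}d\le\frac2{\log x}\sum_d\frac{b(d)\log d}d\ll\frac1K\sum_d\frac{b(d)}d.
\]
This proves the lower bound. The other claims follow from it and from Lemma~\ref{lem:Hen} with $k=1$.
\end{proof}

\subsection{Majorants}
Take $\lambda_d$ from Lemma~\ref{lem:half} and put $\lambda_*=\sum_d\lambda_d/d$. Define
\[
\nu(n)=\frac1V\prod_{\substack{p\mid n\\ w<p\le z}}f(p),\qquad\beta(n)=\frac1{\lambda_*}\sum_{d\mid n}\lambda_d,\qquad W=\nu\beta.
\]
For the primes we use
\[
\sigma(n)=\prod_{w<p\le z}\frac{\one_{p\nmid n}}{1-1/p}.
\]

\begin{lem}\label{lem:major}
On $[1,2x]$ we have $0\le\beta\le M/2$ and
\[
0\le F\le(2-2\delta)W\le M\nu.
\]
\end{lem}

\begin{proof}
An integer $n\le2x$ has at most $K$ prime factors above $z$, and $\lambda_*\gg K^{-1/2}$. Hence $\beta(n)\ll2^KK^{1/2}$, so $\beta(n)\le M/2$ for large $K$.

If $f(n)\ne0$, then $\sum_{d\mid n}\lambda_d=1$ and $f(n)=V\nu(n)$. By Lemmas~\ref{lem:half} and~\ref{lem:mean},
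\[
\frac{F(n)}{W(n)}=\frac{\rho V\lambda_*}{\fm}\le\frac{1+O(1/K)}{\sqrt2\,\Pi(D^{1/2},x)}=\frac{2+O(1/K)}{\sqrt{1+4\delta}},
\]
which is at most $2-2\delta$ for large $K$.
\end{proof}

\section{Correlations of the sieve weights}\label{sec:corr}

\subsection{Short Kloosterman sums}
The following bound comes from the $q$-analogue of van der Corput's method; compare Heath-Brown~\cite[Theorem~2]{HB}. We include a proof of the version we need.

\begin{lem}\label{lem:Kl}
Let $R=qR_1$, where $\gcd(q,R_1)=1$, $q\le D^{1/2}$, and $R_1\le D^4$ is squarefree with no prime factor above $D^{1/2}$. Suppose that $R_1/\gcd(a,R_1)\ge D^{1/4}$. Then, for any interval $I\subseteq[1,D]$,
\[
S=\sum_{\substack{m\in I\\ \gcd(m,R)=1}}\e(a\overline m/R)\ll D^{1-\eta},\qquad\eta=2^{-21}.
\]
\end{lem}

\begin{proof}
Group the prime factors of $R_1$, starting with those not dividing $a$. A prime exceeding $D^{1/4}$ forms a group by itself, and smaller primes are multiplied until their product first reaches $D^{1/4}$. Together with $q$, this gives a factorisation $R=r_0r_1\cdots r_{17}$ into pairwise coprime integers $1\le r_i\le D^{1/2}$, where $r_0$ is squarefree, $r_0\ge D^{1/4}$ and $\gcd(a,r_0)=1$. By the Chinese Remainder Theorem, the summand is the product of the functions $\one_{\gcd(m,r_i)=1}\e(a_i\overline m/r_i)$, with $\gcd(a_0,r_0)=1$.

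Put $J=\lfloor D^{1/4}\rfloor$. Suppose that $\Xi$ has period $r\le D^{1/2}$, that $g$ is supported on $[1,D]$, and that $|\Xi|,|g|\le1$. Replacing $m$ by $m+jr$, averaging over $j\le J$ and using the Cauchy--Schwarz inequality, we get
\[
\Bigl|\frac1D\sum_m\Xi(m)g(m)\Bigr|^2\ll\frac1J+\frac1J\sum_{j=1}^J\Bigl|\frac1D\sum_mg(m+jr)\overline{g(m)}\Bigr|.
\]
We apply this with $r=r_1,\ldots,r_{17}$ in turn, and obtain
\[
|S/D|^{2^{17}}\ll\frac1J+\frac1{J^{17}}\sum_{j_1,\ldots,j_{17}\le J}\Bigl|\frac1D\sum_{m}\e\bigl(a_0\Phi(m)/r_0\bigr)\Bigr|,
\]
where
\[
\Phi(X)=\sum_{\epsilon\in\{0,1\}^{17}}\frac{(-1)^{\epsilon_1+\cdots+\epsilon_{17}}}{X+\epsilon_1j_1r_1+\cdots+\epsilon_{17}j_{17}r_{17}}
\]
is evaluated modulo $r_0$, and $m$ runs over those points of a subinterval of $I$ at which all denominators are invertible.

Let $p\mid r_0$, $p>17$ and $p\nmid j_1\cdots j_{17}$. Over $\mathbb F_p$, the residues of $\Phi$ are the coefficients of $\prod_i(1-Z^{j_ir_i})$ reduced modulo $Z^p-1=(Z-1)^p$. This product vanishes to order exactly $17$ at $Z=1$, so its reduction is not zero. Thus $\Phi$ has a simple pole, and by Weil's bound the complete sum modulo $p$ is $O(p^{1/2})$. Cutting the sum over $m$ into complete periods, we bound it by
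\[
Dr_0^{-1/2+o(1)}\gcd(r_0,j_1\cdots j_{17})^{1/2}+r_0.
\]
The mean of $\gcd(r_0,j)$ over $j\le J$ is at most $\tau(r_0)$. Therefore $|S/D|^{2^{17}}\le D^{-1/8+o(1)}$, and the result follows.
\end{proof}

\subsection{Four weights of level beyond $x^{1/4}$}

\begin{lem}\label{lem:four}
Let $0\le k\le4$, and let $b_1,\ldots,b_k$ be distinct integers with $|b_i-b_j|\le z$. Let $I$ be an interval with $I+b_i\subseteq[1,2x]$ for all $i$. If $q\le x^\delta$ has no prime factor above $z$, then for any integer $a$,
\[
\sum_{\substack{n\in I\\ n\equiv a\bmod q}}\prod_{i=1}^k\beta(n+b_i)=\fb\frac{|I|}q+O(x^{1-2\delta}),
\]
where $\fb=1+o(1)$ does not depend on $I$, $q$ or $a$.
\end{lem}

\begin{proof}
We may assume that $k\ge1$, $b_1=0$ and $|I|\ge x^{1-5\delta/2}$. At a cost of $O_K(x^{1-3\delta})$, we replace $\one_I$ by a smooth function $0\le\Phi\le\one_I$ of total variation $2$, with $\Phi^{(j)}\ll_jx^{-j(1-3\delta)}$.

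Open each $\beta(n+b_i)$ as a sum over $d_i\mid n+b_i$. The $d_i$ have only prime factors above $z$, so they are coprime to each other and to $q$. Write $m=d_1$ and $r=qd_2\cdots d_k$. The conditions on $n$ become $m\mid n$ and $n\equiv a_r\bmod r$, where $a_r$ depends on $d_2,\ldots,d_k$ but not on $m$. By Poisson summation, the sum of $\Phi(n)$ over these $n$ is
\[
\sum_{j\in\Z}\e(ja_r\overline m/r)\int_\R\Phi(rm\xi)\e(-j\xi)\,d\xi.
\]
The terms with $j=0$ give the main term, with
\[
\fb=\lambda_*^{-k}\sum_{d_1,\ldots,d_k\text{ pairwise coprime}}\ \prod_{i=1}^k\frac{\lambda_{d_i}}{d_i}=1+O_K(1/z).
\]

Integration by parts shows that the terms with $|j|>rmx^{-1+4\delta}$ are negligible. So for $j\ne0$ we may impose the conditions
\[
rm\ge x^{1-4\delta},\qquad 1\le|j|\le x^{9\delta}.
\]
The first of them forces $k=4$, $d_2\ge x^{1/4-8\delta}$ and $0\le\xi\le2x^{4\delta}$.

Fix $j$, $\xi$, $d_3$ and $d_4$, and let $S$ be the remaining sum over $m$ and $d_2$. The function $\Phi_r(m)=\Phi(rm\xi)\one_{rm\ge x^{1-4\delta}}$ has variation $O(1)$. By the Cauchy--Schwarz inequality,
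\[
|S|^2\le D\sum_{d_2,d_2'}\Biggl|\sum_{\substack{m\le D\\ \gcd(m,R)=1}}\Phi_r(m)\Phi_{r'}(m)\e(a'\overline m/R)\Biggr|,
\]
where $r'=qd_2'd_3d_4$, $R=\operatorname{lcm}(r,r')$ and $a'/R=j(a_r/r-a_{r'}/r')$.

Since $a_r\equiv-b_2\bmod d_2$ and $0<|b_2|\le z$, a prime which divides $d_2$ but not $jd_2'$ does not divide $a'$. If $\gcd(d_2,d_2')\le D^{1/4}$, the product of these primes is at least $x^{1/4-17\delta}D^{-1/4}\ge D^{1/4}$. In this case Lemma~\ref{lem:Kl} and partial summation bound the inner sum by $O(D^{1-\eta})$. There are $O(D^{7/4})$ other pairs $(d_2,d_2')$. Hence $S\ll D^{2-\eta/2}$.

The total contribution of $j\ne0$ is therefore
\[
\ll_Kx^{13\delta}D^{4-\eta/2}\le x^{1+17\delta-\eta/8}=x^{1-47\delta}.\qedhere
\]
\end{proof}

\subsection{Including the small primes}
By a \emph{long progression} we mean an arithmetic progression with difference $Q$ and at least $x/\log x$ terms. For an integer $b\ne0$, put
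\[
E(b)=\prod_{p\mid b,\ p>w}\left(1+\frac{c_0}p\right)-1,
\]
where $c_0$ is a sufficiently large absolute constant.

\begin{lem}\label{lem:corr}
Let $\cJ$ be a long progression, and let $b_1,\ldots,b_k$, $k\le8$, be distinct integers with $\cJ+b_i\subseteq[1,2x]$. Put $\cE=w^{-1}+\sum_{i<j}E(b_i-b_j)$.
\begin{itemize}
\item[(i)] Let $A_i\in\{1,\sigma,\nu,W\}$. Suppose that $A_i=W$ for at most four $i$, and that the corresponding $b_i$ differ by at most $z$. Then
\[
\E_{n\in\cJ}\prod_{i=1}^kA_i(n+b_i)=1+O(\cE).
\]
\item[(ii)] Let $A_i\in\{1,\sigma,\nu,\sigma^2,\nu^2\}$, where $\sigma^2$ occurs $j_1$ times and $\nu^2$ occurs $j_2$ times. Then
\[
\E_{n\in\cJ}\prod_{i=1}^kA_i(n+b_i)\ll_K(1+\cE)(\log x)^{j_1+\kappa j_2/2}.
\]
\end{itemize}
\end{lem}

\begin{proof}
Let $\Sigma$ be the sum of $1/p$ over the primes $p>w$ dividing $\prod_{i<j}(b_i-b_j)$. As $c_0$ is large, every expression $(w^{-1}+\Sigma)e^{O(\Sigma)}$ below is $O(\cE)$.

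Parametrise each $\cJ+b_i$ by a linear polynomial and divide it by its content. The content divides $Q$, so the values of $\sigma$ and $\nu$ do not change. We may then apply Lemma~\ref{lem:Hen}, in which the product over $p\mid\Delta$ is $K^{O(1)}e^{O(\Sigma)}$. Together with Mertens' formula, this gives~(ii).

We turn to~(i). For $w<p\le z$, let $g_i(p)$ be $1$, $0$ or $f(p)$, according as $A_i=1$, $A_i=\sigma$ or $A_i\in\{\nu,W\}$. All products over $p$ in this proof run over $w<p\le z$. Put
\[
\phi_p(n)=\prod_{i:\ p\mid n+b_i}g_i(p),\qquad Z=\prod_{i=1}^k\prod_p\left(1+\frac{g_i(p)-1}p\right).
\]
Then $\prod_iA_i(n+b_i)=Z^{-1}B(n)\prod_p\phi_p(n)$, where $B(n)$ is a product of at most four factors $\beta(n+b_i)$. Let $\Omega_p$ be the zero set of $\phi_p$, consisting of $\omega_p$ classes, and let $\psi_p=\max\{\phi_p-1,0\}$. With $\psi_d=\prod_{p\mid d}\psi_p$ for squarefree $d$, we have
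\begin{equation}\label{eq:expand}
\prod_p\phi_p(n)=\sum_d\psi_d(n)\prod_{p\nmid d}\one_{n\notin\Omega_p}.
\end{equation}
(For $\kappa=1$ only $d=1$ occurs.) We denote the mean of a periodic function by a bar.

For $d\le x^{\delta/3}$, we apply Lemma~\ref{lem:fund} with $s=\delta K/3$ to the non-negative sequence $B(n)\psi_d(n)$, $n\in\cJ$, sifting by the primes $p\nmid d$. Lemma~\ref{lem:four} with $q=Qde$ gives $|R_e|\le x^{1-2\delta+o(1)}$. Also $s^{-s/2}\le1/w$ for large $K$. So these $d$ contribute
\begin{equation}\label{eq:small-d}
\frac{1+O(1/w)}Z\sum_{d\le x^{\delta/3}}\overline{\psi_d}\prod_{p\nmid d}\left(1-\frac{\omega_p}p\right)+o(1)
\end{equation}
to the mean value in~(i).

For $d>x^{\delta/3}$ we use Rankin's trick. With $\alpha=600/(\delta\log z)$ we have $1\le w^{-2}d^\alpha$. Hence this part of~\eqref{eq:expand} is at most
\[
w^{-2}\prod_{i=1}^k\prod_{p\mid n+b_i}g_i(p)p^\alpha.
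\]
We have $B\le M^4$, $p^\alpha\ll1$ and $\sum_{p\le z}(p^\alpha-1)/p\ll1$. So Lemma~\ref{lem:Hen} bounds its contribution by $w^{-2}M^4K^{O(1)}e^{O(\Sigma)}\ll\cE$. The same trick shows that the sum in~\eqref{eq:small-d} equals $(1+O(w^{-2}))\prod_p\overline{\phi_p}$.

Finally, the ratio of $\overline{\phi_p}$ to the factor of $Z$ at $p$ is $1+O(p^{-2})$ if the $b_i$ are distinct modulo $p$, and is $1+O(p^{-1})$ in any case. Thus $Z^{-1}\prod_p\overline{\phi_p}=\exp(O(w^{-1}+\Sigma))$, and~(i) follows.
\end{proof}

\subsection{Averaging over shifts}

\begin{lem}\label{lem:E}
Let $b$ run over the non-zero terms of a progression in $[-x,x]$ with difference $Q$ or $2Q$ and with $L'\ge(\log x)^{5/4}$ terms. Then $\sum_bE(b)\ll L'/w$.
\end{lem}

\begin{proof}
Each $b$ has $O(\log x)$ prime factors, so those above $L'$ change $1+E(b)$ by a factor $1+o(1)$. The rest of the product is $\sum_{d\mid b}c_0^{\omega(d)}/d$, taken over squarefree $d$ with all prime factors in $(w,L']$. Such a $d$ divides at most $L'/d+1$ terms. Hence the $d>1$ contribute $O(L'/w+(\log L')^{c_0})$.
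\end{proof}

\begin{cor}\label{cor:nu}
Let $(\log x)^{5/4}\le L'\le L$ and $|\theta_s|\le1$. For any long progression $\cJ\subseteq[1,3x/2]$,
\[
\E_{n\in\cJ}\Bigl|\frac1{L'}\sum_{s=1}^{L'}\theta_s\bigl(\nu(n+Qs)-1\bigr)\Bigr|^2\ll\frac1w.
\]
\end{cor}

\begin{proof}
Expand the square. Lemma~\ref{lem:corr}~(i) and Lemma~\ref{lem:E} handle the off-diagonal terms. By Lemma~\ref{lem:corr}~(ii), the diagonal gives $O_K(\log x/L')=o(1)$.
\end{proof}

\section{Removing the sieve weights}\label{sec:remove}

Let $\cY$ be the set of integers from $(x/2,x]$ in some residue class modulo $Q$, and put $N=\#\cY$. Let $\cT$ be a progression with difference $Q$ and $L$ terms, all satisfying $10QL\le|t|\le x/4$. We assume that $y+t$ and $y-t$ are admissible for $y\in\cY$ and $t\in\cT$. Let $P$ and $c$ be any functions supported on $\cY$ and $\cT$, respectively, with
\[
0\le P\le M\sigma,\qquad0\le c\le1.
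\]
We study the form
\[
T(A,B)=\frac1{NL}\sum_{y\in\cY}\sum_{t\in\cT}P(y)c(t)A(y+t)B(y-t).
\]
The assumptions are invariant under $t\mapsto-t$, which exchanges the roles of $A$ and $B$.

\begin{lem}\label{lem:remove}
Let $\nu_*\in\{1,\nu\}$ and let $0\le A\le M\nu_*$ on $[1,2x]$. Then $T(A,W-1)$ and $T(W-1,A)$ are $O(1/M)$.
\end{lem}

\begin{proof}
Put $B=W-1$. By symmetry it suffices to bound $T(A,B)$. We apply the Cauchy--Schwarz inequality in the variable $u=y+t$ with the weight $\nu_*(u)$, whose mean is $O(1)$. This gives
\begin{equation}\label{eq:CS1}
T(A,B)^2\ll\frac{M^2}{L}\sum_{|r|<L}\E_{y\in\cY}P(y)P(y+Qr)\Psi_r(y),
\end{equation}
where
\[
\Psi_r(y)=\frac1L\sum_{t\in\cT}c(t)c(t-Qr)\nu_*(y+t)B(y-t)B(y+2Qr-t).
\]
Since $B^2\le M^2\nu^2+1$, Lemma~\ref{lem:corr}~(ii) and Lemma~\ref{lem:E} show that the term $r=0$ contributes
\[
\ll_K(\log x)^{1+\kappa/2}/L\le1/C.
\]

Let $M^2S$ be the contribution of $r\ne0$ to~\eqref{eq:CS1}. We apply the Cauchy--Schwarz inequality in $(y,r)$ with the weight $\sigma(y)\sigma(y+Qr)$, whose mean is $O(1)$ by Lemmas~\ref{lem:corr} and~\ref{lem:E}. Thus
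\[
S^2\ll\frac{M^4}{L^3}\sum_{0<|r|<L}\ \sum_{t_1,t_2\in\cT}|U(r,t_1,t_2)|,
\]
where $U(r,t_1,t_2)$ is the mean over $y\in\cY$ of
\[
\sigma(y)\sigma(y+Qr)\prod_{j=1}^2\nu_*(y+t_j)B(y-t_j)B(y+2Qr-t_j).
\]
As $|t_j|\ge10QL$, the eight shifts here are distinct unless $t_1-t_2\in\{0,\pm2Qr\}$.

Suppose that they are distinct. The four shifts attached to $B$ differ by at most $3QL\le z$. We expand the four factors $B=W-1$ and apply Lemma~\ref{lem:corr}~(i) to each of the $16$ terms. The main terms cancel, so $U\ll\cE$. The difference of any two shifts runs over a progression with difference $Q$ or $2Q$ when a suitable one of $r$, $t_1$, $t_2$ varies. By Lemma~\ref{lem:E}, these triples contribute $O(M^4/w)$ to the bound for $S^2$.

If $t_1=t_2$, three of the factors are squared. By Lemma~\ref{lem:corr}~(ii) and Lemma~\ref{lem:E}, such triples contribute
\begin{equation}\label{eq:diag}
\ll_K(\log x)^{3\kappa/2}/L\le1/C.
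\end{equation}
If $t_1-t_2=\pm2Qr$, exactly one factor $B$ is squared. The pointwise bound $\cE\ll(\log\log x)^{c_0}$ shows that such triples contribute $o(1)$.

Since $C$ is large in terms of $K$, we conclude that $T(A,B)^2\ll M^4w^{-1/2}=M^{-46}$.
\end{proof}

\section{Sums of two squares in short intervals}\label{sec:short}

\subsection{Arithmetic progressions}
For a multiple $q$ of $Q$, put
\[
\nu_q(n)=\prod_{p\mid q,\ p>w}\frac{f(\gcd(n,p))}{1+(f(p)-1)/p}.
\]

\begin{lem}\label{lem:AP}
Fix a multiple $q$ of $Q$ and an admissible $a$. For $(\log x)^{5/4}\le Y\le x^{1/2}$,
\[
\int_{x/5}^{3x/2}\Biggl|\frac qY\sum_{\substack{y<n\le y+Y\\ n\equiv a\bmod q}}F(n)-\nu_q(a)\Biggr|\,dy=o(x).
\]
\end{lem}

\begin{proof}
In this proof $X\le 2x$ is any number with $X\gg x$. Let $\chi_0$ be the principal character modulo $q$, and let $\chi\ne\chi_0,\chi_0\chi_4$ be another character. Put $g(n)=f(n)\chi(n)n^{-it}$ with $|t|\le2x$. We write $\log X=\log n+\log(X/n)$ and decompose $\log n$ over the prime powers in $n$. By Lemma~\ref{lem:mean},
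\[
\log X\sum_{n\le X}g(n)=\sum_{m\le X}g(m)\sum_{p\le X/m}g(p)\log p+O(\fm x).
\]
Fix $0<\varepsilon<1/2$. For odd $p$, the value $f(p)$ is $1+\chi_4(p)$ times a step function with jumps only at $w$ and $z$. Both $\chi$ and $\chi\chi_4$ are non-principal, so the Vinogradov--Korobov zero-free region shows that the inner sum is $o(X/m)$ for $m\le Xx^{-\varepsilon}$. By Lemma~\ref{lem:mean}, these $m$ contribute $o(\fm x\log x)$, and the others contribute $O(\varepsilon\fm x\log x)$. Thus $\sum_{n\le X}g(n)=o(\fm x)$.

We now apply Lemma~\ref{lem:Man} to $f\chi$, for each character $\chi$ modulo $q$, on intervals of length $Y'\asymp Y$. Here $Y_0\gg(\log x)^{1/4}$. For $\chi\ne\chi_0,\chi_0\chi_4$, the short averages are $o(\fm)$ in mean. For the two remaining characters, $f\chi=f\chi_0\ge0$, and the short averages are in mean within $o(\fm)$ of the average of $f\chi_0$ over $(X/2,X]$. Comparing overlapping ranges, we see that the latter is $\fm_q+o(\fm)$, where $\fm_q$ is its value at $X=x$. So for every reduced class $b$ modulo $q$ with $b\equiv1\bmod4$,
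\begin{equation}\label{eq:reduced}
\frac1X\int_{X/2}^X\Biggl|\frac1{Y'}\sum_{\substack{y<n\le y+Y'\\ n\equiv b\bmod q}}f(n)-\frac{2\fm_q}{\varphi(q)}\Biggr|\,dy=o(\fm).
\end{equation}

For general $n$, write $n=n_1n_2$, where $n_1$ divides a power of $q$ and $\gcd(n_2,q)=1$. By Lemma~\ref{lem:mean}, the sum of $f(n)$ over $n\le2x$ with $n_1>N_1$ is $O_q(\fm xN_1^{-1/2})+o(\fm x)$. We may therefore apply~\eqref{eq:reduced} for each $n_1\le N_1$ and then let $N_1\to\infty$. For the same reason,
\[
(1+o(1))\fm=\fm_q\sum_{n_1}\frac{f(n_1)}{n_1}=\frac{2\rho q\fm_q}{\varphi(q)}\prod_{p\mid q,\ p>w}\left(1+\frac{f(p)-1}p\right).
\]

If $n\equiv a\bmod q$, then $f(n_1)$ equals $f_a=\prod_{p\mid\gcd(a,q),\,p>w}f(p)$, because $a$ is admissible. If $f_a=0$ there is nothing to prove. Otherwise $n_1\equiv n_2\equiv1\bmod4$. Computing the natural density of the class $a$ through the same decomposition, we find that
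\[
\sum_{n_1}\frac{\#\{b\in(\Z/q\Z)^*:~n_1b\equiv a\bmod q\}}{n_1}=1.
\]
So the short sum of $f$ over the class $a$ has main term $2f_a\fm_qY/\varphi(q)$. Multiplying by $q\rho/(\fm Y)$ gives $\nu_q(a)+o(1)$, as required.
\end{proof}

\subsection{Exponential sums}
We keep the notation of Section~\ref{sec:remove}, write $\cT=\{t_0+Qs:~1\le s\le L\}$, and put $\cU=\cY+t_0$. In the next lemma the frequency does not depend on the interval.

\begin{lem}\label{lem:exp}
Let $S_\alpha(u)=L^{-1}\sum_{s=1}^L(F(u+Qs)-1)\e(\alpha s)$. Uniformly for $\alpha\in\R$,
\[
\E_{u\in\cU}|S_\alpha(u)|^2\ll M^{-20}.
\]
\end{lem}

\begin{proof}
It is enough to show that
\begin{equation}\label{eq:L1}
\E_{u\in\cU}|S_\alpha(u)|\ll Mw^{-1/4}=M^{-24}.
\end{equation}
Indeed, let $\widetilde\nu(u)$ be the mean of $\nu(u+Qs)$ over $s\le L$. Then $|S_\alpha|\le M\widetilde\nu+1$, so $|S_\alpha|^2\ll M|S_\alpha|+M^2(\widetilde\nu-1)^2$, and Corollary~\ref{cor:nu} applies to the last term.

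For a power of two $R\ge2$, let $\cL_R$ be the set of primes $\ell\equiv1\bmod Q$ in $(R,2R]$. We choose a finite union $\cL$ of such sets, depending only on $K$, so that each of them has at least $w$ elements and
\[
\Lambda=\sum_{\ell\in\cL}\frac\kappa\ell\ge w.
\]
Note that $\cL\subseteq(w,z]$. Put $\ell_0=\max\cL$ and $L_1=\lfloor L/(w\ell_0)\rfloor$.

\emph{Major arcs.} Suppose that $\|q_1\alpha\|\le w/L_1$ for some positive integer $q_1\le\ell_0$. Then $|\alpha-j/q_1|\le w/L_1$ for some $j$. Cut the range of $s$ into blocks of length $L_2$, where $q_1\mid L_2$ and $L_2\asymp L_1/w^2$, and discard the incomplete block. On each block, replace $\e(\alpha s)$ by a unimodular multiple of $\e(js/q_1)$. Since $F\le M\nu$, these steps cost $O(M/w)$ in~\eqref{eq:L1}.

By Lemma~\ref{lem:AP} with $q=Qq_1$ and $Y=QL_2$, we may then replace $F$ by $\nu_q$ at a cost of $o(1)$. The function $s\mapsto\nu_q(u+Qs)$ is a product of functions with distinct prime periods $p>w$. Each has mean $1$, and its other Fourier coefficients have modulus at most $1/(p-1)$. So all Fourier coefficients of $\nu_q(u+Qs)-1$ are $O(1/w)$, which gives~\eqref{eq:L1}.

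\emph{Minor arcs.} Now suppose that $\|q_1\alpha\|>w/L_1$ for $1\le q_1\le\ell_0$. We adapt the argument of K\'atai~\cite{Kat}. The term $-1$ in $S_\alpha$ contributes $O(1/w)$. Below, $n$ and $m$ run over the residue class modulo $Q$ which contains $\cU$. For a suitable function $\zeta$ supported on $\cU$ with $|\zeta|\le1$, it remains to bound
\begin{equation}\label{eq:dual}
\frac1N\sum_{n\le2x}F(n)\Theta(n)\e(\alpha n/Q),\qquad\Theta(n)=\frac1L\sum_{s=1}^L\zeta(n-Qs).
\end{equation}
Clearly $|\Theta|\le1$ and $|\Theta(n+Q)-\Theta(n)|\le2/L$.

For $\ell\in\cL$ we have $\nu(\ell m)\le\kappa\nu(m)$, with equality if $\ell\nmid m$, and the same holds for $F$. If $d$ is a product of at most two distinct primes from $\cL$, then Lemma~\ref{lem:corr}~(i) with $k=1$ gives
\[
\sum_{n\le2x,\ d\mid n}\nu(n)=\left(1+O(1/w)\right)\frac{\kappa^{\omega(d)}}d\cdot\frac{2x}Q.
\]
Writing $\omega_\cL(n)=\#\{\ell\in\cL:~\ell\mid n\}$, we deduce that
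\[
\sum_{n\le2x}\nu(n)\left(\omega_\cL(n)/\Lambda-1\right)^2\ll N/w.
\]
Hence inserting $\omega_\cL(n)/\Lambda$ into~\eqref{eq:dual} costs $O(Mw^{-1/2})$. Replacing $F(\ell m)$ by $\kappa F(m)$ costs a further $O(M/w)$. We arrive at $\kappa(N\Lambda)^{-1}\sum_RS_R$, where
\[
S_R=\sum_{m\le2x/R}F(m)\sum_{\ell\in\cL_R}\Theta(\ell m)\e(\alpha\ell m/Q).
\]
By the Cauchy--Schwarz inequality,
\[
|S_R|^2\ll\frac{M^2N}R\sum_{\ell,\ell'\in\cL_R}\Bigl|\sum_m\nu(m)\Theta(\ell m)\overline{\Theta(\ell'm)}\e\bigl(\alpha(\ell-\ell')m/Q\bigr)\Bigr|.
\]
The inner sum is always $O(N/R)$. If $\ell\ne\ell'$, we replace $m$ by $m+Qs$ and average over $s\le L_1$. This changes the values of $\Theta$ by $O(1/w)$, so the inner sum is
\[
\ll\frac N{Rw}+\sum_{m\le2x/R}\Bigl|\frac1{L_1}\sum_{s=1}^{L_1}\nu(m+Qs)\e\bigl(\alpha(\ell-\ell')s\bigr)\Bigr|\ll\frac N{Rw^{1/2}}.
\]
Here we used Corollary~\ref{cor:nu} and $\|(\ell-\ell')\alpha\|>w/L_1$. Since $\#\cL_R\ge w$, we get $S_R\ll Mw^{-1/4}N\#\cL_R/R$. Summing over $R$ proves~\eqref{eq:L1}.
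\end{proof}

\subsection{The binary problem}

\begin{lem}\label{lem:binary}
Both $T(F-1,1)$ and $T(1,F-1)$ are $O(1/M)$.
\end{lem}

\begin{proof}
By symmetry we only treat the first form. Put $G=F-1$ and $\Phi(y)=L^{-1}\sum_tc(t)G(y+t)$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:split}
T(G,1)^2\ll M^2\left(\E_{y\in\cY}\Phi(y)^2+\E_{y\in\cY}(\sigma(y)-1)\Phi(y)^2\right).
\end{equation}

To bound the first mean, put
\[
\widehat G(\xi)=\sum_{n\in\cY+\cT}G(n)\e(-\xi n/Q),\qquad\widehat c(\xi)=\frac1L\sum_{s=1}^Lc(t_0+Qs)\e(\xi s).
\]
Parseval's identity gives $\sum_{y\in\cY}\Phi(y)^2\le\int_0^1|\widehat G\widehat c\,|^2$. It also gives
\[
\int_0^1|\widehat G(\xi)|^2\Bigl|\frac1L\sum_{s=1}^L\e((\xi+\alpha)s)\Bigr|^2d\xi=\sum_{u\in\cU}|S_\alpha(u)|^2+O(x^{o(1)}).
\]
By Lemma~\ref{lem:exp}, the integral of $|\widehat G|^2$ over any arc of length $1/L$ is therefore $O(NM^{-20})$. Cut $[0,1]$ into $L$ such arcs. By the large sieve inequality, the maxima of $|\widehat c\,|^2$ on these arcs have sum $O(1)$. So the first mean in~\eqref{eq:split} is $O(M^{-20})$.

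Up to boundary terms of size $o(1)$, the second mean equals
\[
\frac1L\sum_{|r|<L}\E_{u\in\cU}G(u)G(u+Qr)\frac1L\sum_{t\in\cT}c(t)c(t+Qr)\bigl(\sigma(u-t)-1\bigr).
\]
We have $|G|\le M\nu_1$, where $\nu_1=\nu+1$. By Lemmas~\ref{lem:corr} and~\ref{lem:E}, the term $r=0$ is $o(1)$. By the Cauchy--Schwarz inequality with the weight $\nu_1(u)\nu_1(u+Qr)$, the square of the rest is
\[
\ll\frac{M^4}{L^3}\sum_{0<|r|<L}\ \sum_{t_1,t_2\in\cT}\Bigl|\E_{u\in\cU}\nu_1(u)\nu_1(u+Qr)\prod_{j=1}^2\bigl(\sigma(u-t_j)-1\bigr)\Bigr|.
\]
For $t_1\ne t_2$ the four shifts are distinct, and the main terms from Lemma~\ref{lem:corr}~(i) cancel. By Lemma~\ref{lem:E}, these terms give $O(M^4/w)$. The terms with $t_1=t_2$ give $O_K(\log x/L)=o(1)$. So the second mean in~\eqref{eq:split} is $O(M^{-48})$, and the result follows.
\end{proof}

\section{Proofs of Theorems~\ref{thm:primes}, \ref{thm:matrices} and~\ref{thm:almost-all}}

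\subsection{A lower bound for arbitrary sets of primes and determinants}

\begin{lem}\label{lem:main}
Let $\cP$ be any set of primes from $(x/2,x]$. Let $\cI\subseteq[1,x/8]$ consist of $H\ge MQL$ consecutive integers, and let $\cH\subseteq\cI$. Then
\[
\sum_{p\in\cP}\sum_{h\in\cH}F(p+2h)F(p-2h)\ge2\delta\,\cN(\cP,\cH)+O\left(\frac{xH}{M\log x}\right),
\]
where $\cN(\cP,\cH)$ counts the pairs $(p,h)\in\cP\times\cH$ with both $p\pm2h$ admissible.
\end{lem}

\begin{proof}
In the setting of Section~\ref{sec:remove}, Lemmas~\ref{lem:major}, \ref{lem:remove} and~\ref{lem:binary} show that each of $T(F,W)$, $T(W,F)$ and $T(W,W)$ equals $T(1,1)+O(1/M)$. By Lemma~\ref{lem:major}, the inequality~\eqref{eq:vector} holds with $\vartheta=2-2\delta$. Since $\vartheta(2-\vartheta)\ge2\delta$, we obtain
\begin{equation}\label{eq:TFF}
T(F,F)\ge2\delta\,T(1,1)+O(1/M).
\end{equation}

We discard $O(QL)$ elements of $\cI$, including all $h<5QL$, so that the remaining values $t=2h$ split into at most $H/L$ progressions $\cT$ with difference $Q$ and $L$ terms. This changes $\cN(\cP,\cH)$ by $O(QLx/\log x)$, which is acceptable.

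For each $\cT$, and each reduced class modulo $Q$ which makes $y\pm t$ admissible, we apply~\eqref{eq:TFF} with
\[
P=\frac{\varphi(Q)\log x}Q\one_{\cP\cap\cY},\qquad c(t)=\one_{t\in\cT,\ t/2\in\cH}.
\]
This is allowed, as $P\ll K\sigma$ by Mertens' formula. After the normalising factors are removed, each application has an error $O(xL/(M\varphi(Q)\log x))$. There are at most $\varphi(Q)H/L$ applications, and adding them proves the lemma.
\end{proof}

\subsection{Local densities}

\begin{lem}\label{lem:local}
For every $h$, there are $\gg\rho^2\varphi(Q)$ reduced classes $a$ modulo $Q$ with both $a\pm2h$ admissible. For every reduced $a$, there are $\gg\rho^2Q$ such classes $h$ modulo $Q$.
\end{lem}

\begin{proof}
Modulo $4$, the only condition is $a+2h\equiv1$. Modulo $27$, any reduced $a$ will do if $3\mid h$, and $a\equiv9-2h$ will do otherwise. Modulo a prime $p\equiv3\bmod4$ with $7\le p\le w$, at most two classes are excluded in either problem. Finally, the product of $1-2/(p-1)$ over these primes is $\gg\Pi(3,w)^2\gg\rho^2$.
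\end{proof}

\subsection{Upper bounds}
Apply Lemma~\ref{lem:Hen} to the polynomials $n$, $n+2h$ and $n+4h$. For the middle one, take the characteristic function of the integers with no prime factor up to $x^{1/2}$. For the other two, take either $r_2/4$ or the characteristic function of the sums of two squares. In view of~\eqref{eq:fibre}, for $1\le h\le x/8$ we get
\begin{equation}\label{eq:upper}
\pi_h(x)\ll\mathfrak s(h)\frac x{\log x},\qquad\varpi_h(x)\ll\mathfrak s(h)\frac x{(\log x)^2},
\end{equation}
where $\mathfrak s(h)=\prod_{p\mid h}(1+1/p)^{O(1)}$. The argument of Lemma~\ref{lem:E} shows that $\mathfrak s$ has mean $O(1)$ on any subinterval of $[1,x/8]$ of length at least $(\log x)^{5/4}$. The same is true on $[1,H]$ for any $H\ge1$.

\subsection{Completion of the proofs}
Let $\varepsilon>0$. Since $\rho^2\asymp1/K$ and $M=e^K$, we can choose $K$ so that $1/M$ is a sufficiently small multiple of $\varepsilon\rho^2$. We then fix $C$. The condition $H\ge MQL$ holds as soon as $H\ge C_\varepsilon(\log x)^{3\kappa/2}$ with a suitable $C_\varepsilon$.

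Let $\cP$ consist of all primes in $(x/2,x]$, and let $\cH\subseteq\cI$ be any set with $\#\cH\ge\varepsilon H/2$. Lemma~\ref{lem:local} and the prime number theorem for progressions modulo $Q$ give $\cN(\cP,\cH)\gg\rho^2x\#\cH/\log x$. Recalling that $F=\rho f/\fm$, we deduce from Lemma~\ref{lem:main} that
\begin{equation}\label{eq:final}
\E_{h\in\cH}\sum_{x/2<p\le x}f(p+2h)f(p-2h)\ge c_2\fm^2\frac x{\log x}
\end{equation}
with an absolute constant $c_2>0$. It follows that the inner sum in~\eqref{eq:final} is smaller than the right hand side for fewer than $\varepsilon H/2$ integers $h\in\cI$.

For $\kappa=1$ we have $f\le1$, and $\fm\asymp(\log x)^{-1/2}$ with absolute constants by Lemma~\ref{lem:mean}. By~\eqref{eq:fibre}, the inner sum is at most $\varpi_h(x)$. This proves Theorem~\ref{thm:primes}.

For $\kappa=2$ we have $\fm\gg_K1$. By~\eqref{eq:fibre} and $f\le r_2/4$, the inner sum is at most $\pi_h(x)$. This gives the lower bound of Theorem~\ref{thm:matrices}. By~\eqref{eq:upper} and Markov's inequality, the upper bound holds with at most $\varepsilon H/2$ further exceptions.

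For Theorem~\ref{thm:almost-all}, take $\kappa=1$, $H=\lceil MQL\rceil$ and $\cH=\cI=\{1,\ldots,H\}$. Let $\cP$ be the set of primes in $(x/2,x]$ which lie in no $\Rform(\Gamma_h)$ with $h\le H$. By~\eqref{eq:fibre}, the double sum in Lemma~\ref{lem:main} vanishes. Lemma~\ref{lem:local} gives $\cN(\cP,\cH)\gg\rho^2H\#\cP$, so
\[
\#\cP\ll\frac x{\rho^2M\log x}.
\]
Summing over dyadic intervals gives the first assertion. By~\eqref{eq:upper}, we have $\sum_{h\le H}\varpi_h(x)\ll Hx/(\log x)^2$ for any $H\le x/8$, which gives the second. \qed

\section{Comments}

The exponent $3/2$ is forced on our method by the diagonal terms~\eqref{eq:diag}, and it has a simple heuristic meaning. Given a sum of two squares $u$ near $x$, one expects about $H/(\log x)^{3/2}$ integers $h\le H$ for which $u+2h$ is prime and $u+4h$ is a sum of two squares. The Cauchy--Schwarz inequality gains nothing until this number is large. It is natural to expect that Theorem~\ref{thm:almost-all} holds with $1$ in place of $3/2$.

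The constant $c_1$ is of the order of $\delta$, and we have made no attempt to optimise it. A version of Lemma~\ref{lem:four} for weights of level $x^\theta$ would replace $2\delta$ in Lemma~\ref{lem:main} by any number below $2\theta^{-1/2}-\theta^{-1}$.

\end{document}
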